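\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{mdframed}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RAES}{\texttt{RAES}}

\title{Sharp Thresholds for Bounded-Degree Expander Extraction\\ on Sparse Hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze \RAES, the protocol of Becchetti, Clementi, Natale, Pasquale, and Trevisan (SODA 2020) in which each node of a host graph calls random neighbors until $d$ of its calls are accepted, while no node accepts more than $cd$ calls. The protocol is known to extract a bounded-degree expander from an $n$-node expander of degree $\Omega(n)$. Whether it does so on hosts of sublinear degree was left open.

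We settle this problem. Fix $d\ge2$ and a sufficiently large constant $c$. On every $\Delta$-regular host of constant conductance with $\Delta\ge\ln n$, \RAES{} terminates with high probability after $O(\log n)$ rounds and $O(n)$ calls, and its output contains an expander that misses $O(n/\Delta^{2d-1})$ nodes in expectation. A matching lower bound holds on every such host. Thus, with probability $1-o(1)$, the output is a spanning expander if $\Delta\gg n^{1/(2d-1)}$ and is disconnected if $\Delta\ll n^{1/(2d-1)}$. In particular, two links per node suffice once $\Delta\gg n^{1/3}$, which is new even for dense hosts. The upper bounds extend to irregular hosts, and logarithmic degree is necessary for termination in the worst case.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
Bounded-degree expanders are a natural target topology for peer-to-peer networks: they have small diameter, tolerate failures, and put little load on each node. Often a node can only link to its neighbors in a given \emph{host graph}, so the expander has to be found inside the host. Becchetti, Clementi, Natale, Pasquale, and Trevisan~\cite{BCNPT20} proposed a simple protocol for this task, modeled on the formation of the Bitcoin network and called \RAES{} (\emph{Request a link, then Accept if Enough Space}). Every node has $d$ \emph{slots}, all initially pending. In each round, every pending slot calls a random neighbor, independently and with replacement. A node accepts all the calls it receives in the round if this keeps its total number of accepted calls at most $cd$. Otherwise it rejects all of them. An accepted call fills its slot and becomes an edge. When no slot is pending, the protocol outputs a multigraph $H$ with degrees between $d$ and $(c+1)d$.

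On \emph{dense hosts} the protocol is well understood. Suppose that the host has $n$ nodes, is regular of degree $\alpha n$, and has a sufficiently small normalized second eigenvalue. Then for $d\ge44$ and large $c$, \RAES{} outputs an expander after $O(\log n)$ rounds and $O(n)$ calls, with high probability\footnote{\emph{With high probability} (w.h.p.) means with probability $1-n^{-\Omega(1)}$, and \emph{asymptotically almost surely} (a.a.s.) means with probability $1-o(1)$.}~\cite{BCNPT20}. Very recently, Cruciani~\cite{Cru26} extended this to all hosts of minimum degree $\alpha n$ and conductance $h$, for $d\ge\frac{264}{\alpha h}\ln\frac{64}{\alpha^2}$. Angileri et al.~\cite{ACNSZ25} analyzed the protocol under node churn on a complete host.

Much less is known on \emph{sparse hosts}, although these are the relevant ones when each peer knows only a small part of the network. Extending the analysis to degree $o(n)$ was posed as an open problem in~\cite{BCNPT20}. Clementi, Natale, and Ziccardi~\cite{CNZ20} proved the bounds on rounds and calls for almost regular hosts of degree $\Omega(\log^2n)$, but their result does not address expansion. A bounded-degree spanning expander does exist in every regular expander~\cite{MSS15}, and a centralized algorithm finds one in polynomial time~\cite{BST19}.

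Without the capacity constraint, \RAES{} produces the random \emph{$d$-out subgraph} of the host. The connectivity of this subgraph has been studied for hosts of minimum degree above $n/2$~\cite{FJ17}, for the hypercube~\cite{Ana18}, and for random geometric graphs~\cite{BDFL14}. In the last case small isolated clusters determine the threshold, as they will here. Frieze et al.~\cite{FGRV14} studied the expansion of related constructions.

We therefore ask the following.
\begin{mdframed}
\centering
\textbf{Question:} \emph{How sparse can an expander be if \RAES{} is to find an expander inside it?}
\end{mdframed}

\subsection{Our Contribution}
For every fixed $d\ge2$, we show that the threshold degree is $n^{1/(2d-1)}$. It is the same on all regular hosts of constant conductance. Below it, and down to degree $\ln n$, the protocol still terminates and finds an expander on almost all nodes, and we determine the order of the number of nodes left out.

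We begin in Section~\ref{sec:warmup} with the $d$-out subgraph, where calls are independent. Section~\ref{sec:main} deals with rejections and proves our upper bounds. Section~\ref{sec:lower} proves that the bounds on both expansion and termination are tight.

\subsection{Formal Statement of Our Results}
\paragraph*{Hosts}
For a multigraph $H$ on $V$ and $S\subseteq V$, let $\partial_HS$ be the set of edges with exactly one endpoint in $S$. The \emph{volume} of $S$ is the sum of its degrees. The \emph{conductance} of $H$ is the minimum, over all cuts, of the number of crossing edges divided by the smaller of the two volumes. Edges count with multiplicity. (Merging the parallel edges of an output of \RAES{} reduces its conductance by a factor of at most $2d$.)

We describe a host by the probability $P(v,u)$ that a call of $v$ goes to $u$, and write $P(v,S)=\sum_{u\in S}P(v,u)$.

\begin{definition}
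A \emph{$(\Delta,\rho)$-host} on a set $V$ of $n$ nodes is a stochastic matrix $P$ with zero diagonal, all entries at most $1/\Delta$, and all column sums at most $\rho$. It has \emph{expansion} $\phi\in(0,1]$ if
\[
\sum_{v\in S}P(v,V\setminus S)\ge\phi|S|\qquad\text{whenever }|S|\le n/2.
\]
\end{definition}

Necessarily $\rho\ge1$. A $\Delta$-regular graph of conductance $\phi$, with uniform calls, is a $(\Delta,1)$-host of expansion $\phi$. A graph of conductance $h$ with degrees in $[\Delta,\rho\Delta]$ is a $(\Delta,\rho)$-host of expansion $h/\rho$. This covers the dense hosts of~\cite{BCNPT20,Cru26}. Some bound on $\rho$ is needed, as the irregular counterexamples in~\cite{Cru26} show.

\paragraph*{Termination and expansion}
Our first result lowers the degree requirement of~\cite{CNZ20} from $\log^2n$ to $\log n$. It needs no expansion.

\begin{restatable}{theorem}{termthm}\label{thm:term}
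Let $d\ge1$, $c\ge e^{10}\rho$, and $d\Delta\ge\ln n$. On every $(\Delta,\rho)$-host, with probability $1-O(n^{-3})$, \RAES{} terminates within $\lceil\log_2(dn)\rceil$ rounds and makes at most $2dn$ calls.
\end{restatable}

For the main result, let $\eps_0(\phi)=\Theta(\phi/\log(2/\phi))$ be the unique $\eps\in(0,1)$ with $3\eps\ln(1/\eps)+5\eps=\phi/32$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $0<\eps\le\eps_0(\phi)$ and $\rho\ge1$. There are constants $c_0,\Delta_0$, depending only on $\eps$ and $\rho$, such that the following holds for all $d\ge2$, $c\ge c_0$, and $\Delta\ge\max\{\Delta_0,(\ln n)/d\}$, on every $(\Delta,\rho)$-host of expansion $\phi$.

On an event $\mathcal G$ of probability $1-O(n^{-3})$, \RAES{} terminates and there is a set $U\subseteq V$ such that $H-U$ has conductance at least $\eps/17$, where
\[
\E\big[|U|\,\mathbf 1_{\mathcal G}\big]\le144\,\beta n,\qquad\beta=\Delta^{-(1-3\eps)(2d-1)}.
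\]
If $\eps\le1/(8d)$, one may instead take $\beta=(64\rho)^{2d}\Delta^{-(2d-1)}$. In particular, $H$ itself has conductance at least $\eps/17$ with probability at least $1-144\beta n-O(n^{-3})$.
\end{restatable}

The conductance condition is regarded as vacuous when $U=V$.

\paragraph*{Lower bounds}
The exponent $2d-1$ is optimal on every regular host.

\begin{restatable}{theorem}{pairthm}\label{thm:pairs}
Let the host be a $\Delta$-regular graph with $\Delta\ge\ln n$, and let $c\ge e^{192}$ and $d=d(n)\ge1$. If $\nu:=ne^{-4d}\Delta^{-(2d-1)}\to\infty$, then a.a.s.\ \RAES{} terminates and its output has at least $\nu/8$ components with exactly two nodes.
\end{restatable}

Logarithmic degree is also needed for termination.

\begin{restatable}{theorem}{stuckthm}\label{thm:stuck}
For all fixed $c,d\ge1$ there are $\Delta_1,\kappa>0$ such that, on every $\Delta$-regular graph of girth at least $5$ with $\Delta_1\le\Delta\le\kappa\ln n$, a.a.s.\ \RAES{} never terminates.
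\end{restatable}

These theorems have the following consequences for $\Delta$-regular hosts of constant conductance, when $\Delta\ge\ln n$ and $c$ is a sufficiently large constant.
\begin{itemize}
\item For fixed $d\ge2$, the output is a.a.s.\ a spanning expander if $\Delta=\omega(n^{1/(2d-1)})$, and a.a.s.\ disconnected if $\Delta=o(n^{1/(2d-1)})$.
\item In the second case the output a.a.s.\ contains an expander on $n-o(n)$ nodes. The number of nodes that must be discarded is of order $n/\Delta^{2d-1}$.
\item The value $d=2$ works for all $\Delta=\omega(n^{1/3})$, however small the constant conductance is. It also works on the dense irregular hosts of~\cite{Cru26}. The value $d=1$ never works, because a connected output is then a bounded-degree tree plus one edge.
\item Let $d\ge2$ depend on $n$, and fix $\gamma\in(0,1)$. If $2d-1\ge(1+\gamma)\log_\Delta n$, the output has constant conductance w.h.p.\ (take $\eps\le\gamma/12$). If $2d-1\le(1-\gamma)\log_\Delta n$, it is a.a.s.\ disconnected, since then $e^{4d}=n^{o(1)}$.
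\end{itemize}

Some quantitative questions remain. Our proof gives $c_0=\rho e^{16\rho/\eps}$. On dense hosts and with larger $d$, Cruciani~\cite{Cru26} obtains a polynomial capacity bound, loses no logarithmic factor in the conductance, and allows adaptively biased calls. We do not know whether these features can be retained at the threshold.

\subsection{Technical Challenges}
Three steps of the analyses in~\cite{BCNPT20,Cru26} need a dense host or a large value of $d$.

\paragraph*{Saturated Neighborhoods}
At most $2n/c$ nodes can be more than half full. In a dense host they form a small part of every neighborhood, but in a sparse host they could surround a node. We therefore stop the protocol as soon as they become too frequent in some neighborhood. For the stopped protocol we prove a product bound on the joint law of the accepted calls, and then use this bound to show that stopping is unlikely. Product bounds of this kind were proved for the complete host in~\cite{ACNSZ25} and for dense hosts in~\cite[Lemmas~5.2 and~5.3]{Cru26}. Our Lemma~\ref{lem:product} is a sparse counterpart of the latter and passes from one round to many in the same way. The distinction between half-full nodes and nodes hit by a burst of calls comes from~\cite{BCNPT20}.

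\paragraph*{Too Many Cuts}
In a sparse host, a set of $s\ll n$ nodes can fail to expand with probability $e^{-O(ds)}$. This is too large for a union bound over $\binom ns$ sets. As is common in random graph theory, we sum only over sets that are connected in the \emph{output}. In expectation, a node lies in only $O(\rho d)^s$ such sets of size $s$.

\paragraph*{Only Two Calls}
For $d=2$ even this count is too large, because the failure probability can be as high as $e^{-O(\phi s)}$. We use the first slot of every node to group nodes into large clusters, and the other slots as fresh randomness, in the spirit of sprinkling~\cite{AKS82}. A set with a small boundary then has a chance of at least $e^{-O(\eps\log(1/\eps)s)}$ of being exactly a component of an auxiliary percolation, whereas such a component is much less likely to have a small boundary. Comparing the two probabilities replaces the union bound. This adapts Kesten's way of counting lattice animals~\cite{Kes82}.

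\section{Warm-Up: Expander Extraction without Rejections}\label{sec:warmup}
In this section we study the calls of the first round as if all of them were accepted. We assume the hypotheses of Theorem~\ref{thm:main}, and $\beta$ denotes either of the values permitted there. Put $\ell=2\ln\Delta/\eps$, and choose $\Delta_0$ so that every $\Delta\ge\Delta_0$ satisfies
\begin{equation}\label{eq:Delta}
32\rho\ell\le\Delta^{\eps}\qquad\text{and}\qquad(\eps\Delta)^{\eps}\ge16e\rho/\eps.
\end{equation}
We have $\eps\le\phi/160$ and $\Delta\ge1/\eps$, and hence
\begin{equation}\label{eq:tail}
\sum_{s>\ell}e^{-\eps ds}\le\frac{\Delta^{-2d}}{1-e^{-2\eps}}\le\frac{\Delta^{-2d}}{\eps}\le\Delta^{-(2d-1)}\le\beta.
\end{equation}

The slots are the pairs $b=(v,i)\in V\times[d]$. We call $v$ the \emph{owner} of $b$ and write $P(b,\cdot)=P(v,\cdot)$, so that $\sum_bP(b,u)\le\rho d$ for every $u$. An \emph{assignment} $Y$ maps each slot to a node other than its owner. It defines a multigraph $H(Y)$ with one edge $\{v,Y(v,i)\}$ per slot, and we identify slots with their edges. Let $X$ be the assignment given by the calls of the first round, and let $H_0=H(X)$.

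A random, possibly partial, assignment $Y$ is \emph{spread} if, for every set $F$ of slots and all nodes $y_b$,
\begin{equation}\label{eq:spread}
\P[Y(b)=y_b\text{ for all }b\in F]\le\prod_{b\in F}2P(b,y_b).
\end{equation}
By independence, $X$ is spread. A \emph{bottleneck} of a multigraph $H$ is a nonempty set $S$ such that $H[S]$ is connected, $|S|\le n/2$, and $|\partial_HS|<\eps d|S|$. A bottleneck of $H(Y)$ has at least two nodes.

We first count connected sets. A \emph{slot tree} $T$ is a set of pairs $(b,y_b)$ with distinct slots, such that the edges from the owner of $b$ to $y_b$ form a tree. Its \emph{weight} is $w(T)=\prod P(b,y_b)$.

\begin{lemma}\label{lem:trees}
The slot trees on $s$ nodes that contain a given node $v$ have total weight at most $(8\rho d)^{s-1}$.
\end{lemma}
\begin{proof}
Root the tree at $v$. There are at most $4^{s-1}$ shapes of rooted ordered trees. Fix a shape and sum over the nodes and slots, starting at the leaves and ignoring distinctness. A child of a node $x$ is attached either by a slot of $x$, with total weight $d$, or by one of its own slots, with total weight at most $\rho d$. So each of the $s-1$ children contributes a factor of at most $2\rho d$.
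\end{proof}

Small bottlenecks are the source of the exponent $2d-1$. We treat them for all spread assignments, so that the bound will also apply to \RAES.

\begin{lemma}\label{lem:small}
Let $Y$ be spread and $v\in V$. The probability that $Y$ assigns every slot and $v$ lies in a bottleneck of $H(Y)$ of size at most $\ell$ is at most $3\beta$.
\end{lemma}
\begin{proof}
Let $p_s$ be the corresponding probability for size exactly $s$, where $2\le s\le\ell$. At most $j=\lceil\eps ds\rceil-1$ slots of such a bottleneck $S$ point outside $S$. So $S$ has a spanning slot tree and $m=ds-(s-1)-j$ further slots that point into $S$. By~\eqref{eq:spread} and Lemma~\ref{lem:trees},
\begin{equation}\label{eq:ps}
p_s\le(16\rho d)^{s-1}\binom{ds}{m}\Big(\frac{2s}{\Delta}\Big)^m\le(32\rho s)^{ds}\Delta^{-m},
\end{equation}
where we used $16\rho d\le(8\rho)^d$. Put $a=d-1-2\eps d\ge1/2$. By~\eqref{eq:Delta} and $j\le\eps ds$, we get $p_s\le\Delta^{-as-1}$. Since $\Delta^{-a}\le1/2$,
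\[
\sum_{2\le s\le\ell}p_s\le2\Delta^{-(2d-1-4\eps d)}\le2\Delta^{-(1-3\eps)(2d-1)}.
\]
This proves the claim for the first value of $\beta$.

Now let $\eps\le1/(8d)$. For $s=2$ we have $j=0$, so~\eqref{eq:ps} gives $p_2\le(64\rho)^{2d}\Delta^{-(2d-1)}$. Also $3a+1\ge3d-11/4\ge2d-1$, so the terms with $s\ge3$ sum to at most $2\Delta^{-(2d-1)}$.
\end{proof}

For larger sets we use independence. Call the slots $(v,1)$ \emph{primary} and all others \emph{secondary}. For $S\subseteq V$, let $k(S)$ be the number of components of the graph on $S$ formed by the primary edges of $H_0[S]$.

\begin{lemma}\label{lem:cycles}
For all $v$ and $s$, the probability that $v$ lies in a bottleneck $S$ of $H_0$ with $|S|=s$ and $k(S)>2\eps ds$ is at most $e^{-\eps ds}$.
\end{lemma}
\begin{proof}
Since $k(S)\le s$, we may assume $d<1/\eps$. Let $f(x)=X(x,1)$. The cycles of the map $f$ are vertex-disjoint. Call a cycle \emph{short} if its length is at most $1/\eps$.

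By iterating $f$, we see that each of the $k(S)$ components contains a cycle of $f$ or a node $x$ with $f(x)\notin S$. Fewer than $\eps ds$ nodes are of the second kind, and $S$ contains at most $\eps s$ cycles that are not short. As $d\ge2$, the set $S$ contains at least $m=\lceil\eps s\rceil$ short cycles.

Delete one edge from each of $m$ short cycles. This leaves $H_0[S]$ connected and turns these cycles into disjoint paths. Extend the paths to a spanning slot tree $T$ that avoids the deleted edges. Given $T$, a deleted slot and its destination are determined by the first node of the path and the length of the cycle, because the path can be followed along the primary slots of $T$. So there are at most $2^s\eps^{-m}$ choices for the deleted edges. Each choice occurs together with $T$ with probability at most $w(T)\Delta^{-m}$. By Lemma~\ref{lem:trees} and~\eqref{eq:Delta}, the total probability is at most
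\[
(16\rho d)^s(\eps\Delta)^{-m}\le\big(16\rho\eps^{-1}(\eps\Delta)^{-\eps}\big)^s\le e^{-s}\le e^{-\eps ds}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For all $v$ and $s$, the probability that $v$ lies in a bottleneck of $H_0$ of size $s$ is at most $2e^{-\eps ds}$.
\end{lemma}
\begin{proof}
We may assume $s\le n/2$. Let $\mathcal A$ be the event that $v$ lies in a bottleneck $S$ of $H_0$ with $|S|=s$ and $k(S)\le2\eps ds$. By Lemma~\ref{lem:cycles}, it suffices to show that $\P[\mathcal A]\le e^{-\eps ds}$.

Mark each slot with probability $\eps$, independently of the other marks and of $X$. \emph{Keep} the unmarked primary slots and the marked secondary slots. Let $C$ be the component of $v$ in the graph of kept edges. Let $\mathcal B$ be the event that
\begin{enumerate}
\item[(a)] $|C|=s$ and at most $2\eps ds$ secondary slots owned by nodes of $C$ are marked, and
\item[(b)] $|\partial_{H_0}C|<\eps ds$.
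\end{enumerate}
We bound $\P[\mathcal B]$ from both sides.

For the upper bound, condition on all marks and on the calls of the kept slots. This determines $C$ and whether (a) holds. The calls of the unmarked secondary slots are still independent, with their original laws. If (a) holds, the expected number of these calls that go from $C$ to $V\setminus C$ is at least
\[
(d-1)\phi s-2\eps ds\ge\phi ds/4.
\]
Since $\eps\le\phi/8$, the Chernoff bound (Theorem~\ref{thm:chernoff}) gives $\P[\mathcal B]\le e^{-\phi ds/32}$.

For the lower bound, condition instead on an outcome of $X$ in $\mathcal A$, and fix a corresponding set $S$. As $H_0[S]$ is connected, we can fix $k(S)-1$ secondary edges inside $S$ that join its primary components. Let $Q$ consist of these edges and the primary edges in $\partial_{H_0}S$. Then $|Q|\le3\eps ds$, and at most $2ds$ edges of $H_0$ meet $S$. Suppose that, among the edges meeting $S$, exactly those in $Q$ are marked. Then the kept edges connect $S$ and none of them leaves $S$. So $C=S$ and $\mathcal B$ holds. Therefore
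\[
\P[\mathcal B]\ge\P[\mathcal A]\,\eps^{3\eps ds}(1-\eps)^{2ds}\ge\P[\mathcal A]\,e^{-(3\eps\ln(1/\eps)+4\eps)ds}.
\]
Since $\eps\le\eps_0(\phi)$, we have $3\eps\ln(1/\eps)+5\eps\le\phi/32$. The two bounds now give $\P[\mathcal A]\le e^{-\eps ds}$.
\end{proof}

Combining Lemmas~\ref{lem:small} and~\ref{lem:large} with~\eqref{eq:tail}, we obtain, for every node $v$,
\begin{equation}\label{eq:dout}
\P[v\text{ lies in a bottleneck of }H_0]\le5\beta.
\end{equation}

\section{Expander Extraction on Sparse Hosts}\label{sec:main}
We now bring back the capacity constraint and prove our main result.

\mainthm*

Put $\lambda=\frac12\ln(c/\rho)$, so that $c=\rho e^{2\lambda}$. Between two rounds, call a node \emph{crowded} if it has accepted more than $cd/2$ calls, and let $W$ be the set of crowded nodes. The state is \emph{safe} if $P(v,W)\le e^{-\lambda}$ for every $v$. The \emph{stopped protocol} follows \RAES, but halts forever on reaching a state that is not safe. Let $Y$ be the partial assignment that maps each slot to the node that accepts it in the stopped protocol.

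In a given round, a call to $u$ is \emph{risky} if $u\in W$ at the start of the round or $u$ receives more than $cd/2$ calls in the round. Every rejected call is risky. The next two lemmas are proved in Section~\ref{sec:lemmas}. They hold on every $(\Delta,\rho)$-host, for all $d\ge1$ and $\lambda\ge5$.

\begin{restatable}{lemma}{roundlemma}\label{lem:round}
Fix a state and a set $A$ of slots, and consider a round in which exactly the slots in $A$ call. For $\Theta\subseteq A\times V$, let $Z$ be the number of pairs $(b,u)\in\Theta$ such that $b$ makes a risky call to $u$. Then
\[
\ln\E\big[e^{\lambda Z}\big]\le\sum_{(b,u)\in\Theta}P(b,u)\Big(e^{\lambda}\mathbf 1_{u\in W}+\frac1d\Big).
\]
\end{restatable}

\begin{restatable}{lemma}{productlemma}\label{lem:product}
Run the stopped protocol from any state. Let $F'\subseteq F$ be sets of pending slots, and fix integers $k_b\ge0$ for $b\in F$ and nodes $y_b$ for $b\in F'$. The probability that every $b\in F$ is rejected in each of the next $k_b$ rounds, and that every $b\in F'$ is accepted by $y_b$ in the round after these, is at most
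\[
\prod_{b\in F}16^{-k_b}\prod_{b\in F'}P(b,y_b).
\]
\end{restatable}

Take $F'=F$ and sum over the integers $k_b$. Since $\sum_{k\ge0}16^{-k}\le2$, we see that \emph{$Y$ is spread}. For the same reason,~\eqref{eq:spread} holds conditionally on any outcome of the first round, for every set $F$ of slots that are still pending. This already yields termination.

\termthm*
\begin{proof}
Here $\lambda\ge5$. Fix $v$ and put $\theta_u=\Delta P(v,u)\in[0,1]$, so that $\sum_u\theta_u=\Delta$. Let $L=\sum_b\theta_{Y(b)}$, where the sum is over the slots assigned by $Y$. Expanding the product below and applying~\eqref{eq:spread} to each term gives
\[
\E[e^L]=\E\prod_b\Big(1+\sum_u(e^{\theta_u}-1)\mathbf 1_{Y(b)=u}\Big)
\le\prod_b\Big(1+4\sum_u\theta_uP(b,u)\Big)\le e^{4\rho d\Delta}.
\]
If the stopped protocol reaches a state with $P(v,W)>e^{-\lambda}$, then
\[
L\ge\frac{cd}{2}\,\Delta e^{-\lambda}=\frac{e^{\lambda}}{2}\rho d\Delta\ge74\rho d\Delta.
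\]
By Markov's inequality and a union bound over $v$,
\begin{equation}\label{eq:safe}
\P[\text{an unsafe state is ever reached}]\le ne^{-70d\Delta}\le n^{-69}.
\end{equation}
Outside this event, \RAES{} and the stopped protocol coincide.

By Lemma~\ref{lem:product}, the probability that the stopped protocol rejects some slot in each of the first $t=\lceil\log_2(dn)\rceil$ rounds is at most $dn16^{-t}\le n^{-3}$. If it makes more than $2dn$ calls, then there are integers $k_b\ge0$ with sum $dn$ such that each slot $b$ is rejected in the first $k_b$ rounds. There are $\binom{2dn-1}{dn}\le4^{dn}$ such sequences, so this has probability at most $4^{-dn}$.
\end{proof}

We return to the hypotheses of Theorem~\ref{thm:main} and set $c_0=\rho e^{16\rho/\eps}$, so that $\lambda\ge8\rho/\eps$. Let $\mathcal G$ be the event that $Y$ assigns every slot. The last proof shows that $\P[\mathcal G]=1-O(n^{-3})$. On $\mathcal G$, \RAES{} terminates with output $H=H(Y)$.

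To compare $H$ with $H_0$, let $r(S)$ be the number of calls that are rejected in the first round and whose caller or receiver lies in $S$. On $\mathcal G$ we have
\begin{equation}\label{eq:compare}
|\partial_HS|\ge|\partial_{H_0}S|-r(S).
\end{equation}
Call $S$ \emph{damaged} if $H[S]$ is connected and $r(S)\ge\eps d|S|/2$.

\begin{lemma}\label{lem:damage}
For all $v$ and $s$, the probability that $\mathcal G$ holds and $v$ lies in a damaged set of size $s$ is at most $e^{-\eps ds}$.
\end{lemma}
\begin{proof}
A damaged set is spanned by a slot tree of $H$. Fix a slot tree $T$ on a set $S\ni v$ of size $s$, and a partition $T=T_1\cup T_2$. We bound the probability that $r(S)\ge\eps ds/2$, the edges of $T_1$ are created in the first round, and those of $T_2$ are created later.

The slots of $T_1$ make their prescribed first calls with probability $w(T_1)$. If these calls are accepted, their receivers reject no call in the first round. Hence every rejected call goes to a node that no slot of $T_1$ calls, and it remains risky when the calls of $T_1$ are removed. Thus $r(S)\le Z$, where $Z$ counts the risky calls with caller or receiver in $S$ when only the slots outside $T_1$ call. The variable $Z$ is independent of the calls of $T_1$.

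In the first round $W=\emptyset$, and the pairs $(b,u)$ counted by $Z$ satisfy $\sum P(b,u)\le ds+\rho ds\le2\rho ds$. So Lemma~\ref{lem:round} gives
\[
\P[Z\ge\eps ds/2]\le e^{2\rho s-\lambda\eps ds/2}\le e^{-3\rho ds}.
\]
Given the first round, the edges of $T_2$ are created later with probability at most $2^{|T_2|}w(T_2)$. Summing over all partitions gives $3^{s-1}w(T)e^{-3\rho ds}$. By Lemma~\ref{lem:trees}, the sum over $T$ is at most $(24\rho d)^se^{-3\rho ds}$. This is at most $e^{-\rho ds}$, because $24x\le e^{2x}$ for $x\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\mathcal G$, let $B$ be the union of all bottlenecks of $H_0$, all bottlenecks of $H$ of size at most $\ell$, and all damaged sets of size more than $\ell$. By~\eqref{eq:dout}, Lemma~\ref{lem:small}, Lemma~\ref{lem:damage}, and~\eqref{eq:tail},
\[
\E\big[|B|\,\mathbf 1_{\mathcal G}\big]\le(5+3+1)\beta n=9\beta n.
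\]
It remains to find, deterministically, a suitable set $U$ with $|U|\le16|B|$.

We first show that every $S$ with $|S|\le n/2$ satisfies
\begin{equation}\label{eq:cut}
|\partial_HS|\ge\eps d\big(|S|/2-|S\cap B|\big).
\end{equation}
Both sides are additive over the components of $H[S]$, so assume that $H[S]$ is connected. We may also assume $S\not\subseteq B$, since otherwise the right side is not positive. If $|S|\le\ell$, then $S$ is not a bottleneck of $H$, and~\eqref{eq:cut} follows. If $|S|>\ell$, then $S$ is not damaged, so $r(S)<\eps d|S|/2$. Moreover, a component of $H_0[S]$ that is not contained in $B$ is not a bottleneck of $H_0$. Summing over these components gives $|\partial_{H_0}S|\ge\eps d|S\setminus B|$. Now~\eqref{eq:cut} follows from~\eqref{eq:compare}.

We finish with a standard pruning argument. If $|B|>n/16$, take $U=V$. Otherwise put $h=\eps d/8$. By~\eqref{eq:cut},
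\begin{equation}\label{eq:big}
|\partial_HS|\ge2h|S|\qquad\text{whenever }4|B|\le|S|\le n/2.
\end{equation}
Let $U$ be a largest set, possibly empty, with $|U|\le n/2$ and $|\partial_HU|\le h|U|$. Then $|U|\le4|B|$ by~\eqref{eq:big}. Consider a nonempty $S\subseteq V\setminus U$ with $|S|\le|V\setminus U|/2$, and let $x=|\partial_{H-U}S|$.
\begin{itemize}
\item If $|S\cup U|\le n/2$, the choice of $U$ gives $x+|\partial_HU|\ge|\partial_H(S\cup U)|>h(|S|+|U|)$. So $x\ge h|S|$.
\item Otherwise $|S|>n/2-4|B|\ge4|B|\ge|U|$, and~\eqref{eq:big} gives $x\ge2h|S|-h|U|\ge h|S|$.
\end{itemize}
Every edge inside $S$ belongs to a slot of $S$, so the volume of $S$ in $H-U$ is at most $2d|S|+x$. The conductance of $H-U$ is therefore at least $h/(2d+h)\ge\eps/17$. The last sentence of the theorem follows from Markov's inequality.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:round} and~\ref{lem:product}}\label{sec:lemmas}
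We first analyze a single round and then multiply over rounds.

\subsubsection{A single round}
\roundlemma*
\begin{proof}
Let $I_{b,u}$ indicate that $b$ calls $u$. For each node $u$, let $\Theta_u=\{b:(b,u)\in\Theta\}$, let $p_u=\sum_{b\in\Theta_u}P(b,u)$, and let $Z_u$ be the contribution to $Z$ of the calls to $u$. The variable $Z_u$ is a nondecreasing function of $(I_{b,u})_{b\in A}$. So Theorem~\ref{thm:na} gives $\E[e^{\lambda Z}]\le\prod_u\E[e^{\lambda Z_u}]$, and we bound each factor separately.

\medskip\noindent\textbf{Case 1: $u\in W$.} Here $Z_u=\sum_{b\in\Theta_u}I_{b,u}$ is a sum of independent indicators, so $\E[e^{\lambda Z_u}]\le\exp(e^{\lambda}p_u)$.

\medskip\noindent\textbf{Case 2: $u\notin W$.} Let $R=\sum_{b\in A}I_{b,u}$. If $Z_u>0$, then some slot of $\Theta_u$ calls $u$ and $R>cd/2$, so $Z_u\le R\le2R-cd/2$. Hence
\[
e^{\lambda Z_u}\le1+\sum_{b\in\Theta_u}I_{b,u}\,e^{2\lambda R-\lambda cd/2}.
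\]
By independence and the bound on the column sums,
\[
\E\big[I_{b,u}e^{2\lambda R}\big]\le P(b,u)\exp\big(2\lambda+\rho de^{2\lambda}\big)=P(b,u)\,e^{2\lambda+cd}.
\]
Since $\lambda\ge5$ and $c\ge e^{2\lambda}\ge4\lambda$, we have $2\lambda+cd-\lambda cd/2\le-cd$. Therefore $\E[e^{\lambda Z_u}]\le1+p_ue^{-cd}\le\exp(p_u/d)$.
\end{proof}

\subsubsection{Several rounds}
\productlemma*
\begin{proof}
Number the rounds from the given state. In round $t$, the event requires the slots of $F_1=\{b\in F:k_b\ge t\}$ to be rejected, and the slots of $F_2=\{b\in F':k_b=t-1\}$ to be accepted by their prescribed nodes. Condition on any history of the earlier rounds that is consistent with the event. It suffices to show that the requirement of round $t$ has conditional probability at most $16^{-|F_1|}\prod_{b\in F_2}P(b,y_b)$.

This is trivial if $F_1\cup F_2=\emptyset$ or the protocol has halted, so assume that the state is safe. The slots of $F_2$ make their prescribed calls with probability $\prod_{b\in F_2}P(b,y_b)$. If they are accepted, their receivers reject no call in this round. The slots of $F_1$ must then be rejected by other nodes, so their calls remain risky when the calls of $F_2$ are removed. This last event is independent of the calls of $F_2$.

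Apply Lemma~\ref{lem:round} with $A$ the set of pending slots outside $F_2$, and with $\Theta=F_1\times V$. As the state is safe, $\E[e^{\lambda Z}]\le e^{2|F_1|}$. Hence
\[
\P[Z=|F_1|]\le e^{(2-\lambda)|F_1|}\le16^{-|F_1|}.\qedhere
\]
\end{proof}

\section{On Hosts Below the Thresholds}\label{sec:lower}
Both lower bounds come from local obstructions. The first is a pair of nodes that call only each other. The second is a node whose neighbors are all full.

\subsection{Isolated Pairs}
\pairthm*
\begin{proof}
For large $n$ we have $\Delta\ge4$ and $\Delta^d\le n$. Hence $d\le\ln n/\ln\Delta\le\Delta/\ln\Delta=o(\Delta)$.

For a host edge $g=\{u,v\}$, let $J_g$ indicate that in the first round all slots of $u$ call $v$, all slots of $v$ call $u$, and no other slot calls $u$ or $v$. In that case these $2d$ calls are accepted. The edges with $J_g=1$ form a matching $M$. Let $a_g(x)\in\{0,1,2\}$ be the number of neighbors of $x$ in $g$. Since $\sum_xa_g(x)=2\Delta$,
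\[
\E[J_g]=\Delta^{-2d}\prod_{x\notin g}\Big(1-\frac{a_g(x)}{\Delta}\Big)^d\ge\Delta^{-2d}e^{-4d}.
\]
So $\E|M|\ge\nu/2$. For distinct edges $g,g'$ that share a node, $J_gJ_{g'}=0$. For disjoint edges,
\[
\E[J_gJ_{g'}]=\Delta^{-4d}\prod_{x\notin g\cup g'}\Big(1-\frac{a_g(x)+a_{g'}(x)}{\Delta}\Big)^d\le\Big(1-\frac2\Delta\Big)^{-4d}\E[J_g]\,\E[J_{g'}].
\]
The factor $(1-2/\Delta)^{-4d}$ is $1+o(1)$. By Chebyshev's inequality, a.a.s.\ $|M|\ge\nu/4$.

We next show that most of these pairs stay isolated. Let $D_u$ be the number of slots owned by neighbors of $u$ that are rejected in the first round. Lemma~\ref{lem:round}, with $W=\emptyset$, gives $\E[e^{\lambda D_u}]\le e^{\Delta}$. Here $\lambda\ge96$, so $\P[D_u\ge\Delta/32]\le e^{-2\Delta}\le n^{-2}$. Thus a.a.s.\ $D_u<\Delta/32$ for all $u$, in which case every $g\in M$ satisfies
\[
\sum_{b\text{ pending}}P(b,g)\le\frac1{16}.
\]
Condition on a first round with this property and with $|M|\ge\nu/4$. If at least half of the pairs in $M$ later accept a call, then $\lceil|M|/2\rceil$ of them accept distinct pending slots. By the conditional form of~\eqref{eq:spread}, this happens in the stopped protocol with probability at most
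\[
2^{|M|}\,(1/8)^{|M|/2}=2^{-|M|/2}=o(1).
\]
By~\eqref{eq:safe} and Theorem~\ref{thm:term}, a.a.s.\ \RAES{} coincides with the stopped protocol and terminates. So a.a.s.\ at least $\nu/8$ pairs are components of the output.
\end{proof}

\subsection{Blocked Nodes}
\stuckthm*
\begin{proof}
Let $C=\lfloor cd\rfloor$. A node that has accepted $C$ calls rejects every later call. Draw in advance the first two choices of every slot; the second is used only if the slot is pending in round $2$. For a node $v$ with neighbors $u_1,\dots,u_\Delta$, let $A_i$ be the set of slots owned by the neighbors of $u_i$ other than $v$. By the girth assumption, the sets $A_i$ are disjoint. Let $\mathcal E_v$ be the following event.
\begin{enumerate}
\item[(a)] Every slot of $v$ has first choice $u_1$ and second choice $u_2$.
\item[(b)] For each $i$, exactly $C$ slots of $A_i$ have first choice $u_i$.
\item[(c)] A slot of $A_1$ has second choice $u_1$ if and only if it has first choice $u_1$.
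\end{enumerate}
Suppose that $\mathcal E_v$ occurs. In round $1$, the nodes $u_2,\dots,u_\Delta$ become full, while $u_1$ receives $C+d>cd$ calls and rejects them. In round $2$, the node $u_1$ receives exactly $C$ calls and becomes full, while $u_2$ rejects the calls of $v$. So the slots of $v$ stay pending forever.

As $\Delta\to\infty$, the probability that $\mathrm{Bin}(d(\Delta-1),1/\Delta)$ equals $C$ tends to $e^{-d}d^C/C!$. Choose $\Delta_1\ge2$ so that it is at least a constant $p_0>0$ for all $\Delta\ge\Delta_1$. Then
\[
\P[\mathcal E_v]\ge\Delta^{-2d}\,p_0^{\Delta}\,\Delta^{-C}(1-1/\Delta)^{d\Delta}\ge e^{-K\Delta}
\]
for some $K=K(c,d)>0$. With $\kappa=1/(2K)$, this is at least $n^{-1/2}$.

The event $\mathcal E_v$ depends only on slots owned within distance $2$ of $v$. We can greedily choose at least $n/(2\Delta^4)$ nodes at pairwise distance at least $5$, and their events are independent. The probability that none occurs is at most $\exp(-\sqrt n/(2\Delta^4))=o(1)$.
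\end{proof}

\appendix
\section{Useful Inequalities}
\subsection{Elementary Estimates}
We use without comment that $1+x\le e^x$ for all real $x$, that $e^x-1\le2x$ for $0\le x\le1$, and that $1-x\ge e^{-2x}$ for $0\le x\le1/2$.

\subsection{Concentration Bounds}
\begin{theorem}[Chernoff bound, see~\cite{DP09}]\label{thm:chernoff}
If $Z$ is a sum of independent indicator variables and $\E[Z]\ge\mu$, then $\P[Z\le\mu/2]\le e^{-\mu/8}$.
\end{theorem}

\begin{theorem}[Negative association~\cite{DR98}]\label{thm:na}
Let balls be placed into bins independently, each according to its own distribution, and let $I_{b,u}$ indicate that ball $b$ lands in bin $u$. The variables $I_{b,u}$ are negatively associated. In particular, for all nonnegative nondecreasing functions $f_u$,
\[
\E\prod_uf_u\big((I_{b,u})_b\big)\le\prod_u\E f_u\big((I_{b,u})_b\big).
\]
\end{theorem}

\end{document}
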